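\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{The asymmetry and inhomogeneity of Teichm\"{u}ller space\\ from a single intersection point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\done{\hfill$\diamond$\bigskip}
\newcommand\step[2]{\medskip\noindent{\bf Step #1 (#2): }}

\DeclareMathOperator\Teich{Teich}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Aut{Aut}

\begin{document}
\maketitle

\section{Introduction}

Fix a connected, oriented surface $S=S_{g,n}$ of genus $g$ with $n$ punctures, and put $m=3g-3+n$. We write $X=\Teich(S)\cong\R^{2m}$ for its Teichm\"{u}ller space, $d_T$ for the Teichm\"{u}ller distance, and $\Mod(S)<\Mod^\pm(S)$ for the mapping class group and the extended mapping class group. A metric on $X$ is {\em symmetric} at $x$ if reversing the geodesics through $x$ defines an isometry. That isometry is an involution with $x$ as an isolated fixed point.

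For closed surfaces, Royden \cite{Ro} showed that $d_T$ has no such symmetries and that its isometries all come from $\Mod^\pm(S)$. Farb and Weinberger discovered that most of this is independent of the metric.

\begin{theorem}[Farb--Weinberger \cite{FW}]
\label{theorem:main}
Give $X$ a complete $\Mod(S)$-invariant Finsler metric $d$ for which $X/\Mod(S)$ has finite volume.
\begin{enumerate}
\item[a.] For $g\geq 3$, there is no point at which $(X,d)$ is symmetric.
\item[b.] For $m\geq 2$, the image of $\Mod(S)$ has finite index in $\Isom(X,d)$.
\end{enumerate}
\end{theorem}

The image in (b) is $\Mod(S)$ itself, except that for $(g,n)=(1,2)$ and $(2,0)$ it is the quotient by the center.

The main difficulty is to exclude a compact normal subgroup of $\Isom(X,d)$. By Smith theory, such a subgroup leads to an acyclic fixed set of positive codimension. In \cite{FW} this set is turned into a contractible manifold by surgery, which contradicts an extension of Despotovic's theorem \cite{D} on the action dimension of $\Mod(S)$. Fixed sets of small dimension need a separate argument, based on the virtual cohomological dimension. Avramidi \cite{A1} gave another proof, using $L^2$-Betti numbers, McMullen's metric, residual finiteness, and the nonvanishing of the Euler characteristic of moduli space. For closed $S$ he later simplified the treatment of periodic maps \cite{A2}, using instead the Harvey--Ivanov bordification, Harer's theorems on the curve complex and on cohomological dimension, and spectral sequences in equivariant homology.

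This paper proves Theorem \ref{theorem:main} with none of this machinery beyond Smith theory. In its place we write down two submanifolds in Fenchel--Nielsen coordinates, by one formula valid for all $(g,n)$. Let $U\subset X$ be the {\em thick part}, consisting of the hyperbolic surfaces whose closed geodesics all have length greater than $1/2$.

\begin{theorem}
\label{theorem:cycles}
For $m\geq 1$ there are smooth, orientable $m$-dimensional submanifolds $P,Q\subset U$, without boundary and closed as subsets of $X$, such that:
\begin{enumerate}
\item[a.] $P$ and $Q$ meet in exactly one point, and transversally.
\item[b.] For every $R$, the set $\{y\in Q: d_T(y,P)\leq R\}$ is bounded.
\end{enumerate}
\end{theorem}

Because $P$ and $Q$ are thick, both can be pushed a bounded distance into the acyclic fixed set. By (b), their intersection number is still $\pm1$. But two cycles in an acyclic submanifold of positive codimension have intersection number $0$.

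\medskip
\noindent
{\bf Remarks. }
\begin{enumerate}
\item As in \cite{FW}, the proof of Theorem \ref{theorem:main} needs $d$ to be invariant only under a finite index subgroup of $\Mod(S)$.

\item The new ingredients are Theorem \ref{theorem:cycles} and its use. Applying Smith theory here is the idea of \cite{FW}. Playing intersection numbers against the Thom class of the fixed set is the idea of \cite{A1}, where the cycles are compact and are shown to exist in a large finite cover. Diverging subsets underlie the obstruction theory of \cite{BKK} used in \cite{D}. Our twisting estimates are of the kind found in Minsky \cite{Mi}, and winding a cycle around the ends of a space is familiar from the regularization of twisted cycles \cite{KY}.

\item The remaining arguments, namely the Lie theory in (b) and the deduction of (a) from (b), are shortened versions of those in \cite{FW}.
\end{enumerate}

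Finite groups are excluded along with connected ones, so a few more lines recover the following sharpening.

\begin{theorem}[Avramidi \cite{A1}]
\label{theorem:exact}
For $g\geq 3$, the index in Theorem \ref{theorem:main}(b) is at most $2$.
\end{theorem}

\section{Proof of Theorem \ref{theorem:cycles}}

A {\em curve} is an essential, nonperipheral simple closed curve, taken up to isotopy, and $\ell_\beta(x)$ is the geodesic length of the curve $\beta$ on $x\in X$. Fix a pants decomposition $\alpha_1,\dots,\alpha_m$ with Fenchel--Nielsen coordinates $(\ell,\theta)\in\R_{>0}^m\times\R^m$ (see \cite[\S10.6]{FM}). We measure twists in full turns, so a left twist of length $s\ell_i$ along $\alpha_i$ adds $s$ to $\theta_i$. We normalize so that the seams of adjacent pants line up when $\theta=0$. The reflections of the pants in their seams then fit together to give an orientation-reversing mapping class $\iota$, and
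$$\iota(\ell,\theta)=(\ell,-\theta).$$

We use two classical inequalities. If $d_T(x,y)\leq R$, then the change of marking is realized by an $e^{2R}$-quasiconformal map, and Wolpert's inequality \cite[Lemma 12.5]{FM} gives
\begin{equation}
\label{eq:wolpert}
\ell_\beta(y)\leq e^{2R}\ell_\beta(x).
\end{equation}
If closed geodesics $\alpha,\beta$ cross at an angle $\psi$, then
\begin{equation}
\label{eq:collar}
\sinh(\ell_\alpha/2)\sinh(\ell_\beta/2)\sin\psi\geq 1
\end{equation}
(see \cite[\S11.6]{Be}). Indeed, if $s$ denotes the left side, then the commutator of the two translations has trace $2-4s^2$, and it is not elliptic.

Call a curve {\em short} on $x$ if its length is at most $1$. By (\ref{eq:collar}), the short curves are pairwise disjoint. Twisting along short curves changes neither the set of short curves nor their lengths: a curve crossing none of them keeps its length, and a curve crossing one of them cannot be short.

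\step{1}{two estimates on twisting}
Fix $i$. We claim that:
\begin{enumerate}
\item[(i)] If $d_T(x,y)\leq R$, then $|\theta_i(x)-\theta_i(y)|\leq 2+C/\ell_i(y)$, where $C=C(R)$.
\item[(ii)] If $y$ is obtained from $x$ by twisting, by any amounts, along short curves other than $\alpha_i$, then $|\theta_i(x)-\theta_i(y)|\leq 4$.
\end{enumerate}

Choose a lift $\tilde\alpha$ of $\alpha_i$. For each $x$, model the universal cover on the upper half-plane so that $\tilde\alpha$ is the imaginary axis, with deck transformation $z\mapsto e^{\ell_i(x)}z$. The markings identify the circles at infinity of all $x\in X$, equivariantly and preserving the cyclic order. Two ideal points $\xi,\eta$ to the left and right of $\tilde\alpha$ thus have positions $\xi_x<0<\eta_x$. Put
$$t_{\xi\eta}(x)=\frac{\log|\eta_x/\xi_x|}{\ell_i(x)}.$$
If $\eta'$ is another point on the right, the integer part of $t_{\xi\eta'}(x)-t_{\xi\eta}(x)$ records which two consecutive translates of $\eta$ enclose $\eta'$, so it does not depend on $x$. The same holds on the left. Hence the increments $t_{\xi\eta}(y)-t_{\xi\eta}(x)$ for any two pairs $(\xi,\eta)$ differ by at most $2$.

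By definition, $\ell_i\theta_i$ is the signed distance between the feet of two perpendiculars to $\tilde\alpha$, one on each side, each coming from a fixed lift of a pants curve or of a cusp. The perpendicular from the geodesic with endpoints $\eta,\eta'$ has its foot at height $\sqrt{\eta_x\eta'_x}$; for a cusp take $\eta=\eta'$. So $\pm\theta_i$ is the average of two functions $t_{\xi\eta}$ and $t_{\xi'\eta'}$. It follows that for {\em every} pair $(\xi,\eta)$,
\begin{equation}
\label{eq:twist}
|\theta_i(y)-\theta_i(x)|\leq 2+|t_{\xi\eta}(y)-t_{\xi\eta}(x)|.
\end{equation}

For (i), choose $\xi_x=-1$ and $\eta_x=1$, so that $t_{\xi\eta}(x)=0$. The quasiconformal map from $x$ to $y$ lifts to a map $w$ of the half-plane fixing $0$ and $\infty$. Its boundary values are quasisymmetric \cite[Chapter IV]{Ah}, so $e^{-C}\leq |w(1)/w(-1)|\leq e^C$ with $C=C(R)$. Thus $|t_{\xi\eta}(y)|\leq C/\ell_i(y)$, and (\ref{eq:twist}) gives (i).

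For (ii), suppose first that no twisted curve crosses $\alpha_i$. Cut the universal cover along the lifts of the twisted curves. The piece containing $\tilde\alpha$ is unchanged by the twisting, and it has ideal points $\xi,\eta$ on the two sides of $\tilde\alpha$. For these, $t_{\xi\eta}(x)=t_{\xi\eta}(y)$.

Otherwise, some short curve $\beta$ has a lift crossing $\tilde\alpha$. Let $\xi,\eta$ be its endpoints. The crossing angle satisfies
$$\frac{1}{\sin\psi}=\frac{|\xi_x|+\eta_x}{2\sqrt{|\xi_x|\eta_x}}=\cosh(t_{\xi\eta}\ell_i/2).$$
So (\ref{eq:collar}) gives $\cosh(t_{\xi\eta}\ell_i/2)\leq\sinh(\ell_i/2)$, whence $|t_{\xi\eta}|<1$. This holds at both $x$ and $y$, since $\beta$ is short on both. In either case (\ref{eq:twist}) gives (ii).

\step{2}{construction of $P$ and $Q$}
Choose a smooth function $\rho:(1/2,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$, has negative derivative on $(1/2,1)$, and tends to $\infty$ at $1/2$. Define $\Phi:U\to U$ by twisting $x$ to the left by $\rho(\ell_\beta(x))$ turns along each of its short curves $\beta$. The opposite twists give an inverse.

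Given $x_0\in X$, every curve short on a point near $x_0$ is short on $x_0$, by (\ref{eq:wolpert}) and the discreteness of the length spectrum. Use Fenchel--Nielsen coordinates $(\ell_\beta,\theta_\beta)$ for a pants decomposition containing the short curves of $x_0$. At points of $U$ near $x_0$, each power $\Phi^j$ is then given by
\begin{equation}
\label{eq:local}
(\ell_\beta,\theta_\beta)\mapsto(\ell_\beta,\ \theta_\beta+j\rho(\ell_\beta)).
\end{equation}
So $\Phi$ is a diffeomorphism of the open set $U$. Since $\iota$ reverses the orientation of $S$, it exchanges left and right twists, and $\iota\Phi=\Phi^{-1}\iota$.

Returning to the fixed coordinates, and writing $\mathbf{12}=(12,\dots,12)$, define
$$P=\Phi\bigl(U\cap\{\theta=0\}\bigr),\qquad Q=\{(\ell,\mathbf{12}-\theta):(\ell,\theta)\in P\}.$$
Both are diffeomorphic to an open subset of $\R^m$, hence orientable. As $Q$ is the image of $P$ under $\iota$ followed by a product of Dehn twists, it too lies in $U$.

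We check that $P$, and therefore $Q$, is closed in $X$. It is certainly closed in $U$. Suppose that $x_k\in P$ converge to a point $x_0\notin U$. Then $\ell_\beta(x_k)\to 1/2$ for some curve $\beta$, so $\Phi^{-2}(x_k)$ diverges by (\ref{eq:local}). But $\iota$ fixes $\Phi^{-1}(x_k)$, so
$$\Phi^{-2}(x_k)=\Phi^{-1}\iota\Phi^{-1}(x_k)=\iota(x_k)\to\iota(x_0),$$
a contradiction.

\step{3}{$P$ and $Q$ cross once and diverge}
In applying $\Phi$, the twist along $\alpha_i$ adds $\rho(\ell_i)$ to $\theta_i$. By (ii), the other twists together change $\theta_i$ by at most $4$. The value of $\rho(\ell_i)$ does not change. Hence for every $i$,
\begin{equation}
\label{eq:graphs}
|\theta_i-\rho(\ell_i)|\leq 4\ \text{ on }P,\qquad |12-\theta_i-\rho(\ell_i)|\leq 4\ \text{ on }Q.
\end{equation}
At a point of $P\cap Q$ this forces $\rho(\ell_i)\geq 2$ for all $i$. So $P\cap Q$ lies in the open set where $1/2<\ell_i<1$ for all $i$. There the short curves are exactly the $\alpha_i$, and $P$ and $Q$ are the graphs $\theta_i=\rho(\ell_i)$ and $\theta_i=12-\rho(\ell_i)$. These meet in the single point where every $\rho(\ell_i)$ equals $6$, and they do so transversally because $\rho'<0$. This proves (a).

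Now let $x\in P$ and $y\in Q$ satisfy $d_T(x,y)\leq R$. By (\ref{eq:graphs}) and (i),
\begin{equation}
\label{eq:near}
|\rho(\ell_i(x))+\rho(\ell_i(y))-12|\leq 10+C/\ell_i(y).
\end{equation}
If $\ell_i(y)>\max(C,e^{2R})$, then both values of $\rho$ vanish by (\ref{eq:wolpert}), and (\ref{eq:near}) gives $12\leq 11$. Therefore $1/2<\ell_i(y)\leq\max(C,e^{2R})$. Then (\ref{eq:near}) bounds $\rho(\ell_i(y))$ by $22+2C$, and (\ref{eq:graphs}) bounds $\theta_i(y)$. So $y$ lies in a compact set depending only on $R$. This proves (b).
\done

\section{Proof of Theorem \ref{theorem:main}(b)}
\label{section:b}

Put $I=\Isom(X,d)$. This is a Lie group acting smoothly and properly on $X$, by the theorem of Myers--Steenrod and its Finsler version \cite{DH}. Let $I_0$ be its identity component. Fix a torsion-free, finite index subgroup $\Gamma<\Mod(S)$ that fixes each puncture. It acts freely on $X$ and is a discrete subgroup of $I$. We must show that $[I:\Gamma]<\infty$.

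\step{1}{$I$ has no nontrivial compact normal subgroup}
Suppose $K$ is one. Passing to its identity component if that is nontrivial, we may assume that $K$ is connected or finite. Choose $f\in K$ of prime order $p$, and put $F=\Fix(f)$. All homology and cohomology will have coefficients in $\Z/p\Z$.

Smith's theorem \cite[Chapter III]{Br} says that the fixed set of a smooth $\Z/p\Z$-action on a contractible manifold is nonempty and acyclic. So $F$ is an acyclic submanifold, closed in $X$, of some codimension $c>0$. If $p$ is odd, the derivative of $f$ determines a complex structure on the normal bundle. Thus for every $p$, both $F$ and its normal bundle are orientable over $\Z/p\Z$.

In this step we measure distances with the metric
$$\delta(x,y)=\max_{k\in K}d_T(kx,ky).$$
It is continuous and $K\Gamma$-invariant. Since $\delta\geq d_T$, its closed balls $B(x,r)$ are compact.

Let $L$ be the centralizer of $f$ in $K\Gamma$; it preserves $F$. The group $K$ has finitely many conjugacy classes of elements of order $p$, since in the connected case each class meets a fixed maximal torus. So a finite index subgroup $\Gamma'<\Gamma$ preserves the class of $f$, which means that $\Gamma'\subset LK$. By Mumford's compactness criterion \cite[\S12.4]{FM}, the $\Gamma'$-translates of a compact set cover $U$. Hence, fixing $x_0\in F$, all of $U$ lies within a bounded distance of the orbit $Lx_0\subset F$. We deduce:

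\begin{quote}
$(*)$ For every $r$ there is an $r'$ such that, for all $x\in U$, each reduced cycle in $F\cap B(x,r)$ bounds in $F\cap B(x,r')$. The same holds with $X$ in place of $F$.
\end{quote}

\noindent
Indeed, after translating by $L$ and enlarging $r$, we need only consider balls centered at $x_0$. The compact set $F\cap B(x_0,r)$ lies in a finite subcomplex of $F$. The reduced homology of this subcomplex is finitely generated and dies in $F$, so it dies in some larger ball. The argument for $X$ is the same.

Take $P$ and $Q$ from Theorem \ref{theorem:cycles}. Orient $P$ and triangulate it by simplices of diameter at most $1$. Send each vertex $v$ to a nearest point $\pi(v)\in F$. By $(*)$ and induction on dimension, we can choose for each simplex $\sigma$ singular chains $\pi(\sigma)$ in $F$ and $h(\sigma)$ in $X$, within a uniformly bounded distance of $\sigma$, such that
$$\partial\pi(\sigma)=\pi(\partial\sigma),\qquad \partial h(\sigma)=\sigma-\pi(\sigma)-h(\partial\sigma).$$
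Summing over the $m$-simplices gives a locally finite cycle $P'$ in $F$. For some $R$, it is homologous to $P$ by a locally finite chain in the closed $R$-neighborhood $P_R$ of $P$. Construct $Q'$ in the same way, enlarging $R$ if necessary.

By Theorem \ref{theorem:cycles}(b), the set $P_R\cap Q_R$ is compact. Locally finite $m$-dimensional homology classes of $P_R$ and of $Q_R$ therefore have an intersection number, given by Poincar\'e duality and the cup product
$$H^m(X,X- P_R)\otimes H^m(X,X- Q_R)\to H^{2m}_c(X)=\Z/p\Z.$$
By Theorem \ref{theorem:cycles}(a), we have $P'\cdot Q'=P\cdot Q=\pm1$.

On the other hand, we may compute $P'\cdot Q'$ in a tubular neighborhood $\nu:V\to F$, with Thom class $u\in H^c(V,V- F)$. The duals of $P'$ and $Q'$ in $V$ are $\nu^*a\cup u$ and $\nu^*b\cup u$, where $a$ and $b$ are their duals in $F$. Now $u\cup u=\nu^*e\cup u$, and the Euler class $e$ lies in $H^c(F)=0$. So $P'\cdot Q'=0$, a contradiction.

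\step{2}{$\Gamma$ is a lattice in $I$}
Let $\mu$ be the volume measure of $d$, and let $\lambda$ be a left Haar measure on $I$. Choose Borel fundamental domains $D\subset X$ and $E\subset I$ for the left actions of $\Gamma$. By hypothesis $\mu(D)<\infty$. Let $B\subset X$ be compact with $\mu(B)>0$. The set $W=\{h\in I:hB\cap B\neq\emptyset\}$ is compact, and each set $\{h:x\in hB\}$ lies in a left translate of $W$. Unfolding and applying Fubini's theorem, we get
\begin{align*}
\lambda(E)\mu(B)&=\int_E\sum_{\gamma\in\Gamma}\mu(\gamma hB\cap D)\,d\lambda(h)=\int_I\mu(hB\cap D)\,d\lambda(h)\\
&=\int_D\lambda\{h:x\in hB\}\,d\mu(x)\leq\lambda(W)\mu(D)<\infty.
\end{align*}
So $\Gamma$ is a lattice in $I$. As $I_0$ is open, $\Gamma_0=\Gamma\cap I_0$ is a lattice in $I_0$.

\step{3}{$I$ is discrete}
An infinite normal subgroup of a finite index subgroup of $\Mod(S)$ contains two independent pseudo-Anosov elements \cite[Chapter 7]{I1}. This has the following standard consequence, which holds equally for the finite index subgroups of $\Gamma$.

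\begin{quote}
$(**)$ A nontrivial normal subgroup of $\Gamma$ contains a nonabelian free group and has trivial centralizer in $\Gamma$.
\end{quote}

Let $A$ be the largest closed, connected, normal, amenable subgroup of $I_0$, that is, the product of the solvable radical and the compact factors of a Levi subgroup. It is normal in $I$. A theorem of Auslander says that every lattice in a connected Lie group meets this subgroup in a lattice (see \cite[Corollary 1.4]{Ge} or \cite[Lemma 2.1]{GS}). But $\Gamma\cap A$ is amenable and normal in $\Gamma$, so it is trivial by $(**)$. Thus $A$ is compact, and $A=1$ by Step 1. This shows that $I_0$ is semisimple without compact factors.

Suppose $I_0\neq1$, so that $\Gamma_0\neq1$. Let $\mathfrak{g}$ be the Lie algebra of $I_0$. The kernel of $\Ad:\Gamma\to\Aut(\mathfrak{g})$ centralizes $\Gamma_0$, so it is trivial by $(**)$. The group $H=\Ad(I_0)$ has finite index in $\Aut(\mathfrak{g})$, so after shrinking $\Gamma$ we may assume that $\Ad(\Gamma)\subset H$. By Borel density, a lattice in a connected semisimple group without compact factors has discrete normalizer \cite[Chapter V]{Ra}. Applied in $I_0$, this shows that the product of $\Gamma_0$ with the center is discrete, so $\Ad(\Gamma_0)$ is a lattice in $H$. Applied in $H$, it then shows that $\Ad(\Gamma)\cong\Gamma$ is a lattice in $H$.

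Ivanov proved that this is impossible \cite[\S9.2]{I2}; here is the usual short argument. By $(**)$, no finite index subgroup of $\Gamma$ is a product of two infinite groups, so the lattice is irreducible. If $H$ has real rank $1$, the centralizer in $\Gamma$ of a nontrivial element preserves a point or a pair of points at infinity, and so is amenable. But since $m\geq2$, a power of a Dehn twist commutes with a nonabelian free subgroup of $\Gamma$. If $H$ has real rank at least $2$, then every normal subgroup of $\Gamma$ is finite or of finite index, by Margulis's theorem \cite[Theorem 8.1.2]{Z}. For $g\geq1$ this fails for the kernel of the action on $H_1(S_{g,0};\Z)$. For $g=0$ it fails for the kernel of the map forgetting a puncture.

Hence $I$ is discrete, and its lattice $\Gamma$ has finite index.
\done

\section{Proof of Theorem \ref{theorem:main}(a)}
\label{section:a}

Let $g\geq3$. By part (b) we may take $\Gamma$ to be normal in $I$. Ivanov's theorem \cite[Theorem 8.5.A]{I2} says that every automorphism of $\Gamma$ is conjugation by an element of $\Mod^\pm(S)$. This element is unique: a mapping class centralizing $\Gamma$ commutes with a power of every Dehn twist, so it fixes every curve and is trivial. Conjugation on $\Gamma$ therefore defines a homomorphism
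$$\kappa:I\to\Mod^\pm(S)$$
that is the identity on $\Mod(S)$.

Suppose that $\tau\in I$ is an involution with an isolated fixed point $x$. Smith's theorem makes $\Fix(\tau)$ connected, so $\Fix(\tau)=\{x\}$. An element of $\Gamma$ commuting with $\phi=\kappa(\tau)$ commutes with $\tau$, so it fixes $x$ and is trivial. We get a contradiction by finding a mapping class of infinite order that commutes with $\phi$, since some power of it lies in $\Gamma$.

As $\phi^2=1$, Smith's theorem gives a fixed point of $\phi$ in $X$. So $\phi$ is represented by a conformal or anticonformal map $\sigma$ with $\sigma^2=1$. Filling in the punctures, we view $\sigma$ as an isometry of a closed hyperbolic surface $\bar S$ of genus $g$. Let $O=\bar S/\langle\sigma\rangle$. The curves chosen in $O$ below are to be perturbed off the branch points and the images of the punctures.

\medskip
\noindent
{\bf Case A ($\sigma$ preserves orientation): }Either $O$ has positive genus, or it is a sphere with $2g+2$ branch points. Choose a simple closed curve in $O$ that is nonseparating in the first case and encloses exactly two branch points in the second. Its preimage is a $\sigma$-invariant union of disjoint essential curves. The product of the left Dehn twists about them has infinite order and commutes with $\phi$.

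\medskip
\noindent
{\bf Case B ($\sigma$ reverses orientation): }Now $O$ is a compact hyperbolic surface, possibly nonorientable and possibly with geodesic boundary, and $\chi(O)=1-g$. Cut it along simple closed geodesics into $g-1\geq2$ pairs of pants. One of these geodesics borders two different pants, so it is two-sided. Over the interior of $O$ the map $\bar S\to O$ is the orientation cover, so this geodesic lifts to two disjoint closed geodesics $\alpha$ and $\sigma(\alpha)$. They are not isotopic, so the product of Dehn twists $T_\alpha T_{\sigma(\alpha)}^{-1}$ has infinite order. It commutes with $\phi$, because $\phi T_\beta\phi^{-1}=T_{\sigma(\beta)}^{-1}$ for every curve $\beta$.
\done

\section{Proof of Theorem \ref{theorem:exact}}

The kernel of the homomorphism $\kappa$ of \S\ref{section:a} meets the finite index subgroup $\Mod(S)$ trivially, so it is a finite normal subgroup of $I$. By Step 1 of \S\ref{section:b} it is trivial. Thus $\kappa$ embeds $I$ in $\Mod^\pm(S)$, and $[I:\Mod(S)]\leq2$.
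\done

\end{document}
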